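# A short proof of coexistence in the Kordzakhia–Lalley competition model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kordzakhia and Lalley proved that in their competition model on $\mathbb Z^d$ both species survive with positive probability, provided the Richardson limit shape is uniformly curved. We give a short proof based on one observation: the ancestor of a particle is almost the nearest one available. The only non-elementary results we quote are the shape theorem and Gaussian concentration. The argument also shows that curvature is needed at only one suitable boundary point.

## 1. Introduction

Each site of $\mathbb Z^d$ is vacant or holds one particle, red or blue. Each ordered pair $(x,y)$ of neighbours carries an independent rate-one Poisson process of *arrows* from $x$ to $y$. At such an arrow the particle at $x$, if there is one, places a child of its own colour at $y$, replacing any particle there. This is the competition model of [KL].

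The occupied set $Z_t$ evolves as Richardson's growth model. Let $S$ be its limit shape. Call $S$ *uniformly curved* if there is $\varrho<\infty$ such that every point of $\partial S$ lies on the boundary of a Euclidean ball of radius $\varrho$ containing $S$.

**Theorem 1** (Kordzakhia–Lalley). *Suppose that $S$ is uniformly curved. Then, from any finite initial configuration containing both colours, there is positive probability that both colours are present at all times.*

### Previous work

The only proof of Theorem 1 that I know is the original one, which runs forward in time. It first steers the process to a large cluster cut into a red half and a blue half. A stabilization lemma, proved through five claims, shows that a species holding an annular sector will probably hold a slightly narrower sector at the next scale. This lemma is then iterated along nested sectors. The proof uses a monotone comparison with the voter model and two substantial theorems on first-passage percolation, due to Kesten [K] and Alexander [A2].

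Coletti and de Lima [CL] follow the same scheme on random geometric graphs, where the limit shape is a ball. A recent preprint [O] announces that for $d=2$ the set $S$ is strictly convex with $C^1$ boundary. These properties do not imply uniform curvature, and we do not use them.

### What is new

1. **A shorter argument.** We ignore the colours until the last step and follow two ancestral lines backward in time. The invasion and stabilization lemmas of [KL] are replaced by one estimate, Lemma 2, which holds for every finite initial set and involves no geometry. No sectors, sliced clusters or monotone comparisons are needed. Granted a growth estimate of the kind that [KL] quotes, the whole proof is Section 3.

2. **Fewer inputs.** We do not use the theorems of Kesten and Alexander. A weak form of their estimate suffices, and Section 4 proves it directly.

3. **A weaker hypothesis.** A short supplement, Section 5, gives the following extension.

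**Theorem 2.** *The conclusion of Theorem 1 holds if some point $v\in\partial S$ lies on the boundaries of two Euclidean balls, one containing $S$ and one contained in $S$.*

If $S$ is uniformly curved, a boundary point nearest to the origin has this property. If $\partial S$ is $C^2$, a boundary point farthest from the origin has it (compare [NP]). We do not prove coexistence without any hypothesis on $S$.

The underlying mechanism, that curvature turns sublinear fluctuations into summable angular errors, is that of [KL]. Summing such errors along a path is Newman's argument for the straightness of geodesics [N]. The backward walk in Lemma 2 is the usual dual of the voter model [L].

## 2. Notation and standard facts

**Genealogy.** Write $(y,s)\rightsquigarrow(x,t)$ if one can travel from $y$ at time $s$ to $x$ at time $t$ by waiting at sites and jumping along arrows. Put $Z^y_t=\{x:(y,0)\rightsquigarrow(x,t)\}$, so that $Z_t=\bigcup_{y\in Z_0}Z^y_t$.

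The particle at $x\in Z_t$ has a unique ancestor, possibly itself, alive at each time $s\le t$. We call its position $y$ the *time-$s$ ancestor* of $(x,t)$. Then $(y,s)\rightsquigarrow(x,t)$, and the two particles have the same colour. The genealogy depends on $Z_0$ and the arrows, but not on the colours.

**The shape.** Give the edges of $\mathbb Z^d$ independent mean-one exponential weights, and let $T(x)$ be the infimum of the weights of paths from $0$ to $x$. By the memoryless property, $Z^0_t$ has the law of $\{x:T(x)\le t\}$. The shape theorem [R, CD] says that there is a norm $|\cdot|$ on $\mathbb R^d$ such that almost surely $T(x)/|x|\to1$ as $x\to\infty$. The limit shape $S$ is the unit ball of this norm.

We write $\|\cdot\|$ for the Euclidean norm, and put
$$\hat x=x/|x|,\qquad D(r)=\{x\in\mathbb Z^d:|x|\le r\}.$$
A *supporting functional* is a linear function $\ell$ with $\max_S\ell=1$, so that $\ell\le|\cdot|$. It is a supporting functional *at* $u\in\partial S$ if $\ell(u)=1$.

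An event depending on $t$ holds *with overwhelming probability* (w.o.p.) if, for every $K$, it fails with probability $O(t^{-K})$ as $t\to\infty$. The implied constant may depend only on $K$ and $d$.

**Lemma 1** (growth estimate). *For $0\le s\le t$, w.o.p.*
$$D(s-t^{4/5})\subset Z^0_s\subset D(s+t^{4/5}).$$

This is proved in Section 4.

## 3. Proof of Theorem 1

### 3.1. The ancestor is almost the nearest particle

Distances to sets are measured in the norm $|\cdot|$.

**Lemma 2.** *Let $Z_0$ be any finite nonempty set, and let $x\in\mathbb Z^d$. W.o.p., if $x\in Z_t$, then the time-$0$ ancestor $y$ of $(x,t)$ satisfies*
$$|x-y|\le \operatorname{dist}(x,Z_0)+4t^{4/5}.$$

*Proof.* Let $a\in Z_0$ be nearest to $x$, and put $h=t^{4/5}$ and $s=\min(t,\,|x-a|+2h)$. Walk backward in time from $(x,t)$, jumping to the tail of every arrow that points to the current site. Let $w$ be the position reached at time $s$. This is a simple random walk of rate $2d$ run for time at most $t$, so $|x-w|\le h$ w.o.p., by Chernoff's bound.

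The walk is independent of the arrows before time $s$. We may therefore condition on $w$, with $|x-w|\le h$, and apply Lemma 1 to those arrows twice.

- If $s<t$, then $|w-a|\le s-h$, so w.o.p. $w\in Z^a_s\subset Z_s$. If $s=t$, then $w=x$, which lies in $Z_s$ whenever there is anything to prove.
- Reversing time and the arrows shows that $\{z:(z,0)\rightsquigarrow(w,s)\}$ has the law of $Z^w_s$. So w.o.p. every such $z$ satisfies $|w-z|\le s+h$.

Now read the walk forward from the occupied point $(w,s)$. Each jump is a birth, and no arrow hits the walker between jumps. Hence the particle at $(x,t)$ descends from the one at $(w,s)$. Therefore $(y,0)\rightsquigarrow(w,s)$, and
$$|x-y|\le h+(s+h)\le|x-a|+4h.\qquad\square$$

### 3.2. Ancestral lines hardly turn

Fix the initial configuration and put
$$t_k=k!,\qquad h_k=t_{k+1}^{4/5},\qquad \varepsilon_k=h_k/t_k=(k+1)^{4/5}(k!)^{-1/5}.$$

**Lemma 3.** *Almost surely, the following holds for all large $k$. Let $x\in Z_{t_{k+1}}$ with $|x|\ge t_k$, and let $y$ be the time-$t_k$ ancestor of $(x,t_{k+1})$. Then $|y|\ge t_{k-1}$, and*
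$$\ell(\hat y)\ge1-8\varepsilon_k\quad\text{for every supporting functional $\ell$ at $\hat x$.}$$

*Proof.* By Lemma 1 and Borel–Cantelli, almost surely for all large $k$,
$$D(t_k-h_k)\subset Z_{t_k}\subset D(t_k+h_k).\tag{1}$$
Apply Lemma 2 to the process restarted at time $t_k$, with $t=t_{k+1}-t_k$, and take a union bound over $x\in D(2t_{k+1})$. By Borel–Cantelli again, almost surely for all large $k$, every $x\in Z_{t_{k+1}}$ and its time-$t_k$ ancestor $y$ satisfy
$$|x-y|\le\operatorname{dist}(x,Z_{t_k})+4h_k.$$

Suppose that $|x|\ge t_k$. By (1), any site within distance $h_k$ of $(t_k-2h_k)\hat x$ lies in $Z_{t_k}$. Thus $\operatorname{dist}(x,Z_{t_k})\le|x|-t_k+3h_k$, and
$$t_k+h_k\ \ge\ |y|\ \ge\ \ell(y)\ \ge\ |x|-|x-y|\ \ge\ t_k-7h_k.$$
Both assertions follow. $\square$

We now use curvature. Let $u\in\partial S$ lie on the boundary of a ball of radius $\varrho$ containing $S$, and let $\nu$ be the outward unit normal of that ball at $u$. For $w\in S$, expanding $\|w-u+\varrho\nu\|^2\le\varrho^2$ gives $\|w-u\|^2\le2\varrho\,\nu\cdot(u-w)$. Taking $w=0$ shows that $0<\nu\cdot u\le2\varrho$. So $\ell_u(z)=(\nu\cdot z)/(\nu\cdot u)$ is a supporting functional at $u$, and
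$$\|w-u\|^2\le4\varrho^2\bigl(1-\ell_u(w)\bigr)\qquad(w\in S).\tag{2}$$
Under uniform curvature, the sites $x,y$ in Lemma 3 therefore satisfy
$$\|\hat y-\hat x\|\le6\varrho\sqrt{\varepsilon_k}.\tag{3}$$

Fix $v\in\partial S$, and let $x_n$ be a site nearest to $t_nv/2$. Let $m$ be large, depending on the realization, and let $n>m$. By (1), both $x_n$ and $-x_n$ lie in $Z_{t_n}$. Let $y_+$ and $y_-$ be their time-$t_m$ ancestors. Since $|x_n|\ge t_{n-1}$, Lemma 3 applies to both ancestral lines successively for $k=n-1,\dots,m$. By (3),
$$\|\hat y_\pm\mp\hat x_n\|\le6\varrho\sum_{k\ge m}\sqrt{\varepsilon_k}<\min_{u\in\partial S}\|u\|\le\|\hat x_n\|,$$
provided $m$ is large enough. Hence $y_+\ne y_-$.

The set of particles alive at time $t_m$ that have descendants at time $t$ is finite and decreases with $t$. We have shown that it always has at least two elements. This proves:

> $(*)$ Almost surely, for all large $m$, at least two particles alive at time $t_m$ have descendants at all later times.

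### 3.3. Colouring the two ancestors

The set $Z_t$ is eventually connected. Indeed, every occupied site is joined to $Z_0$ through occupied sites, and $Z_t$ eventually contains a box containing $Z_0$.

There are only countably many choices for $m$, for $Z_{t_m}$ and for the two sites in $(*)$. So, by the Markov property, there are a deterministic finite connected set $A\supset Z_0$ and distinct sites $a,b\in A$ with the following property. When the process starts from the occupied set $A$, there is positive probability that the particles at $a$ and $b$ both have descendants forever.

It remains to reach, with positive probability, a configuration with occupied set $A$ in which $a$ and $b$ have different colours. Any prescribed finite sequence of arrows within $A$ has positive probability of being exactly the sequence of arrows issued by sites of $A$ during $[0,1]$. So it suffices to describe a suitable sequence of births.

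First fill $A$ by births onto vacant sites. Both colours are still present, so some edge of $A$ is *two-coloured*, meaning that its ends have different colours. If $pq$ is two-coloured and an adjacent edge $qr$ is not, then a birth from $p$ to $q$ makes $qr$ two-coloured. Since $A$ is connected, we can in this way make any chosen edge of $A$ two-coloured. Choose an edge on a self-avoiding path from $a$ to $b$ in $A$, and let its two colours spread along the path in opposite directions. Now $a$ and $b$ have different colours. This proves Theorem 1. $\square$

## 4. Proof of the growth estimate

We use Gaussian concentration [BLM, Theorem 5.6]: if $F$ is a $1$-Lipschitz function of finitely many independent standard Gaussians, then $\mathbb P(|F-\mathbb EF|>\lambda)\le2e^{-\lambda^2/2}$. Writing exponentials as sums of squared Gaussians is a standard device. Step 2 adapts ideas of Alexander, who used generating functions in [A1] and convex hulls in [A2].

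Let $g(x)=\mathbb ET(x)$. This function is subadditive, and $|x|\le g(x)\le\|x\|_1$. The lower bound follows from $g(nx)\le ng(x)$, the shape theorem and Fatou's lemma. Throughout, $t$ is large.

**Step 1: $T$ is close to $g$.** Write the edge weights as $(\xi_e^2+\eta_e^2)/2$, with independent standard Gaussians $\xi_e,\eta_e$. Then $\sqrt{2T(x)}$ is the infimum, over self-avoiding paths from $0$ to $x$, of the Euclidean norm of the Gaussians on the path. It is therefore $1$-Lipschitz. Restricting the paths to a box and letting the box grow gives
$$\mathbb P\bigl(|\sqrt{T(x)}-\mathbb E\sqrt{T(x)}|>\lambda\bigr)\le2e^{-\lambda^2}.$$
In particular $\operatorname{Var}\sqrt{T(x)}\le2$, so $0\le\sqrt{g(x)}-\mathbb E\sqrt{T(x)}\le\sqrt2$. Hence, for an absolute constant $C$,
$$\mathbb P\bigl(|\sqrt{T(x)}-\sqrt{g(x)}|\ge\lambda\bigr)\le Ce^{-\lambda^2/2}.\tag{4}$$

Fix $s\in[0,t]$ and put $j(x)=|g(x)-s|$. Call $x$ *misplaced* if $j(x)\ge t^{2/3}$ and exactly one of $T(x)$ and $g(x)$ is at most $s$. In that case
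$$\bigl(\sqrt{T(x)}-\sqrt{g(x)}\bigr)^2\ge\bigl(\sqrt s-\sqrt{g(x)}\bigr)^2\ge\frac{j(x)^2}{4(t+j(x))}\ge\frac{j(x)}{8t^{1/3}}.$$
By (4), this has probability at most $C\exp(-j(x)/(16t^{1/3}))$. Only $O((t+i)^d)$ sites have $j(x)\le i$. Summing over the sites with $j(x)\ge t^{2/3}$ gives, for every $K$,
$$\sum_x e^{j(x)/\sqrt t}\;\mathbb P(x\text{ is misplaced})=O(t^{-K}).\tag{5}$$

**Step 2: $g$ is close to the norm.** We show that
$$g(x)\le|x|+O(|x|^{3/4}).\tag{6}$$
Fix $t$ and a supporting functional $\ell$, and define
$$\Phi(r)=\mathbb E\sum_{x\in Z^0_r}e^{(\ell(x)-r)/\sqrt t}.$$
The set $Z^0_{r+r'}$ is the union of the clusters grown from the points $(x,r)$ with $x\in Z^0_r$. Hence $\Phi(r+r')\le\Phi(r)\Phi(r')$. The shape theorem gives $\Phi(r)\ge e^{-o(r)}$ as $r\to\infty$. Since $\Phi(nt)\le\Phi(t)^n$ for all $n$, it follows that $\Phi(t)\ge1$.

Let $G=\{x:g(x)<t+t^{2/3}\}$. For $x\notin G$ we have $\ell(x)-t\le g(x)-t$, so by (5) with $s=t$ these sites contribute $o(1)$ to $\Phi(t)$. Sites of $G$ with $\ell(x)<t-t^{2/3}$ contribute $O(t^de^{-t^{1/6}})$. Both bounds are uniform in $\ell$. So for large $t$, every supporting functional is at least $t-t^{2/3}$ somewhere on $G$. By separation, the convex hull of $G$ contains $(t-t^{2/3})S$.

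Given a site $x$ with $|x|$ large, take $t=|x|^{3/4}$. By Carathéodory's theorem,
$$x=\sum_{i=0}^dN_iy_i,\qquad y_i\in G,\quad N_i\ge0,\quad\sum_{i=0}^d N_i=\frac{|x|}{t-t^{2/3}}.$$
The lattice vector $x-\sum_i\lfloor N_i\rfloor y_i$ has length $O(t)$. Subadditivity now gives
$$g(x)\le|x|\,\frac{t+t^{2/3}}{t-t^{2/3}}+O(t)=|x|+O(|x|^{3/4}),$$
which is (6).

**Step 3: conclusion.** Fix $s\in[0,t]$. By (5), w.o.p. no site is misplaced. On that event, $T(x)\le s$ implies $|x|\le g(x)<s+t^{2/3}$. Conversely, if $|x|\le s-t^{4/5}$, then $g(x)\le s-t^{2/3}$ by (6), and so $T(x)\le s$. This proves Lemma 1. $\square$

## 5. One point is enough: proof of Theorem 2

Uniform curvature was used only to deduce $(*)$ from Lemma 3, so only that step needs replacing.

Let $v$ be as in Theorem 2, and let $\ell_v$ be the supporting functional given by the outer ball. There is $M\ge1$ such that, for all $p\in S$,
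$$\ell_v(p)\le1-\|p-v\|^2/M,\qquad |p|\le\ell_v(p)+M\|p-v\|^2.\tag{7}$$
The first inequality is (2). For the second, note that the inner ball is tangent to the hyperplane $\{\ell_v=1\}$ at $v$. A point $q$ of this hyperplane is therefore within $O(\|q-v\|^2)$ of $S$, and so $|q|\le1+O(\|q-v\|^2)$. For $p$ near $v$, apply this to $q=p/\ell_v(p)$, which satisfies $\|q-v\|=O(\|p-v\|)$. For the remaining $p\in S$, increase $M$.

Let $x,y$ be as in Lemma 3, and put
$$\alpha=\|\hat x-v\|^2,\qquad\gamma=\|\hat y-v\|^2,\qquad\theta=\frac1{4M^2},\qquad p=(1-\theta)\hat x+\theta\hat y\in S.$$
Evaluating a supporting functional at $\hat x$ on $p$ gives $|p|\ge1-8\theta\varepsilon_k$. The first inequality of (7), applied to $\hat y$, gives $\ell_v(p)\le1-\theta\gamma/M$. Also $\|p-v\|^2\le2\alpha+2\theta^2\gamma$. The second inequality of (7) now yields
$$1-8\theta\varepsilon_k\le1-\frac{\theta\gamma}{M}+2M\alpha+2M\theta^2\gamma=1-\frac{\theta\gamma}{2M}+2M\alpha.$$
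With $L=16M^4$, this implies
$$\|\hat y-v\|^2\le L\bigl(\|\hat x-v\|^2+\varepsilon_k\bigr).\tag{8}$$
Since $S=-S$, the same holds with $-v$ in place of $v$.

Define $x_n$ and $y_\pm$ as in Section 3.2, using this $v$. For large $n$ we have $\|\hat x_n-v\|^2=O(t_n^{-2})\le\varepsilon_n$. Iterating (8) gives, for $m$ large and all $n>m$,
$$\|\hat y_\pm\mp v\|^2\le\sum_{k\ge m}L^k\varepsilon_k.$$
The series converges, because $\varepsilon_k$ decays faster than any exponential. For large $m$ the right side is less than $\|v\|^2$, so $y_+\ne y_-$. This gives $(*)$, and Section 3.3 completes the proof. $\square$
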